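\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Self-similarity for every mass]{Convergence to self-similarity for every mass in coagulation-fragmentation equations with balanced growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of homogeneous coagulation and fragmentation coefficients is identified for which every positive mass is carried by exactly one self-similar solution, and this solution attracts all mass-conserving solutions with the same mass. No smallness condition is needed, and no moment other than the mass. The class contains every kernel $x^\alpha y^\beta+x^\beta y^\alpha$ with $\alpha,\beta<1<\alpha+\beta$, paired with a breakup law producing sufficiently many small fragments, for instance the binary law obeying detailed balance. The proof combines a pointwise invariant region with a maximum principle for the Bernstein transform of the mass distribution.
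\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Consider particles which merge in pairs and split spontaneously. At the mean-field level, their size distribution $f(t,x)$, $x>0$, solves
\begin{subequations}\label{CF}
\begin{equation}
\partial_t f=\mathcal Cf+\mathcal Ff\ ,\qquad f(0)=f^{in}\ ,
\end{equation}
where
\begin{align}
\mathcal Cf(x)&:=\frac12\int_0^xK(y,x-y)f(y)f(x-y)\dd y-f(x)\int_0^\infty K(x,y)f(y)\dd y\ ,\\
\mathcal Ff(x)&:=x^\gamma\int_0^1\Big[z^{-1-\gamma}f\Big(\frac xz\Big)-zf(x)\Big]B(z)\dd z\ .
\end{align}
\end{subequations}
Sizes $x$ and $y$ merge at rate $K(x,y)$, and a particle of size $y$ emits fragments of size $x<y$ at rate $y^{\gamma-1}B(x/y)$. When $a_0:=\int_0^1zB(z)\dd z$ is finite, $\mathcal F$ is the usual fragmentation operator with overall rate $a_0x^\gamma$ and daughter distribution $B(x/y)/(a_0y)$. We also allow $a_0=\infty$. Writing $M_m(h):=\int_0^\infty x^mh(\mathrm{d}x)$, both mechanisms formally preserve the mass $\varrho=M_1(f)$. However, if $K$ is homogeneous of degree $\lambda>1$, then mass may escape to infinite sizes in finite time, which is called \emph{gelation} \cite{BLL,ELMP,EMP}.

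This paper deals with the \emph{balanced} case $\lambda=1+\gamma$, which is the borderline for gelation. Introduce the mass-preserving dilation and the length scale
\[
h_L(x):=L^{-2}h(x/L)\ ,\qquad \ell(t):=(\gamma t)^{-1/\gamma}\ .
\]
In the balanced case, $t\mapsto f(L^\gamma t)_L$ solves the equation whenever $f$ does. The solutions which are invariant under all these transformations are the self-similar ones, $t\mapsto\varphi_{\ell(t)}$, and $\varphi$ is called a \emph{profile}. The scaling hypothesis predicts that a mass-conserving solution approaches the self-similar solution with the same mass as $t\to\infty$.

Most of what is known concerns the multiplicative kernel ($\gamma=1$), for which the Laplace transform turns \eqref{CF} into a first-order equation. For uniform binary breakup (constant $B$), the critical mass predicted by Vigil and Ziff \cite{VZ} has been confirmed by Tran and Van \cite{TV} and by Van \cite{Van}. The dynamics at that mass is studied in \cite{MTV}, and the simulations in \cite{Pis} point to self-similar behaviour for small masses. For $B(z)=1/z$, Lauren\c{c}ot and van Roessel \cite{LvR} proved that there is no critical mass: each mass carries a unique self-similar solution, and it is a global attractor.

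No such reduction is available when $\gamma<1$. For
\begin{equation}\label{Kab}
K(x,y)=K_0\big(x^\alpha y^\beta+x^\beta y^\alpha\big)\ ,\qquad \alpha+\beta=1+\gamma\ ,
\end{equation}
with $1/2\le\alpha\le\beta\le1$ and a wide class of functions $B$, Lauren\c{c}ot constructed mass-conserving solutions \cite{LaCauchy} and profiles \cite{LaSS} when $\varrho$ is below an explicit value. He left open whether profiles exist beyond that value, whether they are unique, and whether they describe the long term dynamics. We know of no earlier result on the last two questions for $\gamma<1$. They are difficult for coagulation alone as well: apart from the solvable kernels \cite{MP}, the answers known to us concern perturbations of these or special kernels, see for instance \cite{CT,LaInv,NTV}.

We answer all three questions, for every mass, under the following assumptions. Let $\gamma\in(0,1)$. The kernel $K$ is symmetric and homogeneous of degree $1+\gamma$, and there is a non-negative measure $\nu\ne0$ on $(0,\infty)$ such that
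\begin{subequations}\label{H}
\begin{equation}\label{HK}
K(x,1)=\int_0^\infty(1-e^{-sx})\,\nu(\mathrm ds)\ ,\qquad \int_1^\infty\frac{K(x,1)}{x^2}\dd x<\infty\ .
\end{equation}
Thus $K$ is a Bernstein function of each variable. The function $B\ge0$ satisfies
\begin{equation}\label{HB}
0<\mathfrak b:=\int_0^1(z^{1-\gamma}-z)B(z)\dd z<\infty\ .
\end{equation}
We set
\[
B_K(z):=\frac{K(z,1)}{z^2}\ ,\quad \mathfrak k:=\int_0^\infty\big[1-(1+z)^{-\gamma}\big]B_K(z)\dd z\ ,\quad c_\star:=\frac{\mathfrak b}{\mathfrak k}\ ,\quad f_\star(x):=\frac{c_\star}{x^2}\ .
\]
The function $f_\star$ is a dilation-invariant steady state with infinite mass, see \eqref{star}. The last assumption is that
\begin{equation}\label{HR}
R:=B-c_\star B_K\ge0\quad\text{and}\quad J[R]\ \text{ is non-decreasing on }(0,1)\ ,
\end{equation}
\end{subequations}
where
\[
J[R](s):=\frac1{\Gamma(1-\gamma)}\int_0^s(s-z)^{-\gamma}zR(z)\dd z\ .
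\]
The substitution $z=su$ shows that $J[R]$ is non-decreasing as soon as $z^{2-\gamma}R(z)$ is. The inequality $R\ge0$ reads $y^{\gamma-1}B(x/y)\ge K(x,y)f_\star(x)$ for $x<y$. It says that, in the state $f_\star$, a particle emits smaller particles at least as fast as it absorbs them. Every admissible kernel has admissible breakup laws:

\begin{proposition}\label{PropEx}
Let $\alpha+\beta=1+\gamma$. Then \eqref{HK} holds for the kernels \eqref{Kab} with $\alpha,\beta\in(0,1)$, for $K=(xy)^\alpha(x+y)^{\beta-\alpha}$ with $\alpha\in(0,1]$ and $\beta\in(0,1)$, and for sums of such kernels. If $K$ satisfies \eqref{HK}, then \eqref{HB} and \eqref{HR} hold in each of the following cases, where $c>0$ is arbitrary.
\begin{itemize}
\item[(a)] $B(z)=c\,K(z,1-z)/(z(1-z))^2$. This is the binary breakup which is in detailed balance with coagulation at the state $cx^{-2}$.
\item[(b)] $B=cB_K+B_0$, where $B_0\ge0$, $z^{2-\gamma}B_0(z)$ is non-decreasing, and
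\[
\int_0^1(z^{1-\gamma}-z)B_0(z)\dd z\le c\int_0^1\big[1+z-(1+z)^{1-\gamma}\big]B_K(z)\dd z\ .
\]
\item[(c)] $K=(xy)^{\lambda/2}$ and $B(z)=cz^{\kappa-2}$, with $\kappa\le\lambda/2$ close enough to $\lambda/2$.
\item[(d)] $K=xy(x+y)^{\gamma-1}$ and $B(z)=c/z$.
\end{itemize}
\end{proposition}

Cases (c) and (d) both reduce to the model of \cite{LvR} when $\gamma=1$.

Let $\mathcal X$ be the set of non-negative measures on $(0,\infty)$ with finite mass. We write $h_n\rightharpoonup h$ if $xh_n$ converges to $xh$ against bounded continuous functions on $(0,\infty)$. Let $\Theta$ be the set of $\vartheta\in C^1([0,\infty))$ such that $\vartheta(0)=0$ and both $\vartheta$ and $(1+x)\vartheta'$ are bounded. With $\chi_\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y)$, put
\[
\mathcal R_\vartheta(h):=\frac12\iint K\chi_\vartheta\,h(\mathrm dx)h(\mathrm dy)+\int x^\gamma\int_0^1[\vartheta(zx)-z\vartheta(x)]B(z)\dd z\,h(\mathrm dx)\ .
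\]
A \emph{mass-conserving solution} on a time interval is a $\rightharpoonup$-continuous map $t\mapsto f(t)\in\mathcal X$ with constant mass such that
\begin{equation}\label{weak}
\int\vartheta f(t_2)-\int\vartheta f(t_1)=\int_{t_1}^{t_2}\mathcal R_\vartheta(f(t))\dd t
\end{equation}
for all $t_1<t_2$ in the interval and all $\vartheta\in\Theta$. A \emph{profile} is a non-zero $\varphi\in\mathcal X$ such that $t\mapsto\varphi_{\ell(t)}$ is a mass-conserving solution on $(0,\infty)$. These notions include those of \cite{LaCauchy,LaSS}. Finally, the Bernstein transform of the mass distribution of $h$ is
\[
V_h(q):=\int_0^\infty(1-e^{-qx})\,x\,h(\mathrm dx)\ ,\qquad q\ge0\ .
\]

\begin{theorem}\label{Thm1}
Assume \eqref{H} and let $\varrho>0$ be arbitrary.
\begin{itemize}
\item[(a)] There is exactly one profile $\varphi^\varrho$ with mass $\varrho$. It is a function, $0\le\varphi^\varrho\le f_\star$, and $M_2(\varphi^\varrho)<\infty$.
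\item[(b)] For each $f^{in}\in\mathcal X$ with mass $\varrho$, there is a mass-conserving solution to \eqref{CF} on $[0,\infty)$.
\item[(c)] Let $f$ be any such solution and $g(t):=f(t)_{1/\ell(t)}$. Then $V_{g(t)}\le V_{\varphi^\varrho}$ for $t>0$ and
\[
\lim_{t\to\infty}\|V_{g(t)}-V_{\varphi^\varrho}\|_\infty=0\ .
\]
In particular, $g(t)\rightharpoonup\varphi^\varrho$ as $t\to\infty$.
\item[(d)] If in addition $M_0(f^{in})<\infty$, then there is $\tau>0$ such that
\[
\|V_{g(t)}-V_{\varphi^\varrho}\|_\infty\le\frac{c_\star}{\gamma}\ln\Big(1+\frac\tau t\Big)\ ,\qquad t>0\ .
\]
\end{itemize}
\end{theorem}

The rate $1/t$ in (d) is the one at which time translates of the self-similar solution approach each other. The second result shows how a large mass avoids gelation: it spreads evenly, in logarithmic scale, over an exponentially wide range of sizes.

\begin{theorem}\label{Thm2}
Assume \eqref{H}. Then
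\[
\lim_{\varrho\to\infty}\frac1\varrho\int_0^\infty x\,\Big|\varphi^\varrho(x)-f_\star(x)\mathbf 1_{[1,e^{\varrho/c_\star}]}(x)\Big|\dd x=0\ .
\]
\end{theorem}

\begin{remark}
The hypotheses of \cite{LaSS} and \eqref{H} hold simultaneously in many cases, for instance for \eqref{Kab} with $1/2<\alpha\le\beta<1$ and $B=cB_K$. There, the profiles of \cite{LaSS} are unique and globally attracting, and the bound on the mass in \cite{LaSS} is not a threshold.

On the other hand, \eqref{HR} is a real restriction. It forces $zB(z)\ge c_\star K(1,1)$, so that breakup produces infinitely many small fragments. Uniform binary breakup is covered only as a component of a mixture. For example, Proposition~\ref{PropEx}~(b) applies to $K=2(xy)^{3/4}$ and $B(z)=2r+\frac34(1-r)z^{-5/4}$ for $0\le r\le 3/5$. We prove nothing for $r=1$, nor for \eqref{Kab} with $\beta=1$.
\end{remark}

We now outline the proof. The Bernstein transform was introduced in this field by Menon and Pego \cite{MP}. For solvable kernels it leads to local equations, which have been studied by comparison \cite{TV} and by contraction in weighted supremum norms \cite{CLT}. Here the equation for $V_f$ is nonlocal, and its coagulation part does not preserve order. Indeed, moving mass towards very large sizes slows down the absorption of small particles.

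Our main observation is that this adverse effect is proportional to the density of small particles of only \emph{one} of the two solutions being compared, and that we may choose which one. If that solution lies below $f_\star$, then \eqref{HR} is what allows fragmentation to compensate. The other solution is arbitrary. Since the equation involves only increments of $V_f$, this yields a contraction in the supremum norm, as in the lemma of Crandall and Tartar \cite{CrTa}. Section~\ref{sec3} contains this argument and the construction of barriers for any mass.

The second observation, in Section~\ref{sec4}, is that the region $\{f\le f_\star\}$ is invariant, so that there are reference solutions with any mass. In Section~\ref{sec5}, comparing such a solution with its dilations, in the spirit of B\'enilan and Crandall \cite{BC}, shows that it converges monotonically to a self-similar solution. The latter lies below $f_\star$ and can therefore be compared with all other solutions.

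\section{Preliminaries}\label{sec2}

Throughout the paper, $C$ denotes positive constants which may change from line to line.

\subsection{The coefficients}

By \eqref{HK} and homogeneity, for each $y>0$ there is a measure $\nu_y\ge0$ such that
\begin{equation}\label{rep}
K(x,y)=\int_0^\infty(1-e^{-sx})\,\nu_y(\mathrm ds)=x\int_0^\infty e^{-sx}\bar\nu_y(s)\dd s\ ,
\end{equation}
where $\bar\nu_y(s):=\nu_y((s,\infty))$ is non-increasing. In particular, $K$ is non-decreasing in each variable and $K(x,y)/y$ is non-increasing in $y$. Hence
\begin{equation}\label{Kb}
K(x,y)\le K(1,1)\,xy\min\{x,y\}^{\gamma-1}\ ,\qquad K(x,y)\le\max\{1,y\}K(x,1)\ .
\end{equation}
Thus $B_K(z)\le Cz^{\gamma-2}$ on $(0,1)$ and $\mathfrak k<\infty$. By symmetry and homogeneity,
\begin{equation}\label{sym}
z^{-2}B_K(1/z)=z^{1-\gamma}B_K(z)\ ,
\end{equation}
and folding $(1,\infty)$ onto $(0,1)$ gives
\begin{equation}\label{k2}
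\mathfrak k=\int_0^1\big[1+z^{1-\gamma}-(1+z)^{1-\gamma}\big]B_K(z)\dd z\ .
\end{equation}
We also use $p(z):=K(z,1-z)/(z(1-z))^2$, $z\in(0,1)$. With $u=z/(1-z)$,
\begin{equation}\label{cv}
p(z)\dd z=(1+u)^{1-\gamma}B_K(u)\dd u\ .
\end{equation}

\begin{lemma}\label{Lemp}
There holds $p(z)\ge B_K(z)+B_K(1-z)$ on $(0,1)$, and
\[
\int_0^{1/2}\big[p(z)-B_K(z)-B_K(1-z)\big]\dd z=\int_0^1z^{1-\gamma}B_K(z)\dd z-\mathfrak k\ .
\]
\end{lemma}

\begin{proof}
Let $z'=1-z$. We have $K(z,z')\ge z'K(z,1)$ and $K(z,z')\ge zK(1,z')$. Since $z+z'=1$, it follows that $K(z,z')\ge z'^2K(z,1)+z^2K(1,z')$, which is the inequality. By \eqref{cv}, the integral over $(\varepsilon,1/2)$ equals
\[
\int_{\varepsilon/(1-\varepsilon)}^1(1+u)^{1-\gamma}B_K(u)\dd u-\int_\varepsilon^{1-\varepsilon}B_K(u)\dd u\ .
\]
The integral of $B_K$ over $(\varepsilon,\varepsilon/(1-\varepsilon))$ is $O(\varepsilon^\gamma)$. The limit as $\varepsilon\to0$ is therefore $\int_0^1[(1+u)^{1-\gamma}-1]B_K(u)\dd u$, and we conclude by \eqref{k2}.
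\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropEx}]
The powers $x^\alpha$, $\alpha\in(0,1)$, are Bernstein functions. The function $x^\alpha(1+x)^{\beta-\alpha}$ is positive on $(0,\infty)$ and maps the upper half-plane into itself, because $0<\arg(1+x)<\arg x<\pi$ there. It is thus a Bernstein function \cite[Theorem~6.2]{SSV}. All these functions vanish at zero and are $O(x^r)$ at infinity for some $r<1$, which gives \eqref{HK}.

For the rest of the proof, put
\[
\phi(z):=z^{2-\gamma}B_K(z)=zK(1/z,1)=\int_0^\infty z(1-e^{-s/z})\,\nu(\mathrm ds)\ .
\]
Since $z^2\phi'(z)=\int_0^\infty\int_0^sre^{-r/z}\dd r\,\nu(\mathrm ds)$, both $\phi$ and $z^2\phi'$ are non-decreasing.

(a) By \eqref{cv} and \eqref{sym},
\[
\mathfrak b=c\int_0^\infty\big[1-(1+1/u)^{-\gamma}\big]u^{1-\gamma}B_K(u)\dd u=c\,\mathfrak k\ ,
\]
so that $c_\star=c$. With $u=z/(1-z)$, we find $z^{2-\gamma}R(z)=c[u\phi(u)+\phi(u)-\phi(z)]$. This is non-negative. It is non-decreasing because $\frac{\mathrm d}{\mathrm dz}\phi(u)=u^2\phi'(u)/z^2\ge\phi'(z)$.

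(b) By \eqref{k2}, the assumed inequality means that $\mathfrak b\le c\,\mathfrak k$, that is, $c_\star\le c$. Then $z^{2-\gamma}R=(c-c_\star)\phi+z^{2-\gamma}B_0$ is non-negative and non-decreasing.

(c) Here $z^{2-\gamma}R=cz^{\kappa-\gamma}-c_\star z^{\lambda/2-\gamma}$. For $\gamma<\kappa\le\lambda/2$, this is non-negative and non-decreasing on $(0,1)$ provided that $c(\kappa-\gamma)\ge c_\star(\lambda/2-\gamma)$. When $\kappa=\lambda/2$, we have $B=cB_K$ and $c_\star<c$ by \eqref{k2}. The claim follows since $c_\star$ is continuous in $\kappa$.

(d) We have $\mathfrak b=c\gamma/(1-\gamma)$ and
\[
\mathfrak k=\int_0^\infty\frac{(1+z)^{\gamma-1}-(1+z)^{-1}}{z}\dd z>\int_0^\infty\big[(1+z)^{\gamma-2}-(1+z)^{-2}\big]\dd z=\frac\gamma{1-\gamma}\ .
\]
Thus $c_\star<c$, and $zR(z)=c-c_\star(1+z)^{\gamma-1}$ is positive and increasing.
\end{proof}

From now on, \eqref{H} is assumed.

\subsection{The weak formulation and its transform}

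Let $\vartheta\in\Theta$. Then $|\chi_\vartheta|\le C\min\{x,y,1\}$ and $|(\vartheta/x)'|\le Cx^{-1-\gamma}$. Together with \eqref{Kb}, this gives
\begin{equation}\label{bd}
\frac{K(x,y)|\chi_\vartheta(x,y)|}{xy}\le C\ ,\qquad x^{\gamma-1}|\vartheta(zx)-z\vartheta(x)|\le C(z^{1-\gamma}-z)\ .
\end{equation}
Consequently, $\mathcal R_\vartheta$ is bounded on sets of bounded mass and is continuous for $\rightharpoonup$. We shall use this without further mention to pass to the limit in \eqref{weak}. For $h\in\mathcal X$, we set $G_h:=M_1(h)-V_h$. Tightness will come from
\begin{equation}\label{tight}
\int_{(0,1/q]}x\,h(\mathrm dx)\le e\,G_h(q)\ ,\qquad\int_{[1/q,\infty)}x\,h(\mathrm dx)\le2V_h(q)\ .
\end{equation}

Choosing $\vartheta(x)=xe^{-qx}$ in \eqref{weak}, we see that a mass-conserving solution satisfies, for each $q>0$ and in the classical sense,
\begin{equation}\label{eqV}
\partial_tV_{f(t)}(q)=\mathcal Q(f(t))(q)\ ,\qquad \mathcal Q(h):=\mathcal K(h,h)-\mathcal D(h)\ ,
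\end{equation}
where
\begin{align*}
\mathcal K(h_1,h_2)(q)&:=\iint K(x,y)\,xe^{-qx}(1-e^{-qy})\,h_1(\mathrm dx)h_2(\mathrm dy)\ ,\\
\mathcal D(h)(q)&:=\int x^{1+\gamma}\int_0^1(e^{-qzx}-e^{-qx})\,zB(z)\dd z\,h(\mathrm dx)\ .
\end{align*}
Both integrands are non-negative. For $h\in\mathcal X$,
\begin{equation}\label{KD}
\mathcal D(h)(q)\le\frac{\mathfrak b}\gamma M_1(h)q^{-\gamma}\ ,\qquad\mathcal K(h,h)(q)\le CM_1(h)q^{-\gamma}G_h(q/2)\ .
\end{equation}
The first bound follows from $e^{-zs}-e^{-s}\le\int_{zs}^sr^{-1-\gamma}\dd r$. The second follows from $K(x,y)(1-e^{-qy})\le Cy(x^\gamma+q^{1-\gamma}x)$. A direct computation, with the substitution $y=xz$ in $\mathcal K$, gives
\begin{equation}\label{star}
\mathcal K(f_\star,f_\star)(q)=c_\star^2\Gamma(\gamma)\,\mathfrak k\,q^{-\gamma}=c_\star\Gamma(\gamma)\,\mathfrak b\,q^{-\gamma}=\mathcal D(f_\star)(q)\ .
\end{equation}
By the second inequality in \eqref{Kb}, $\mathcal K(f_\star,h)$ and $\mathcal K(h,f_\star)$ are also finite for $h\in\mathcal X$.

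Barriers will have infinite mass. We thus let $\mathcal Y$ be the union of $\mathcal X$ and of the set of functions $0\le h\le f_\star$ with $\int_1^\infty xh\dd x<\infty$. The quantities $\mathcal K$ and $\mathcal D$ are finite on $\mathcal Y$. For $h\in\mathcal Y$, the function $V_h$ is non-decreasing, concave and continuous on $[0,\infty)$, and smooth on $(0,\infty)$. Moreover $V_h(0)=0$, $V_h'(0)=M_2(h)$, $V_h(\infty)=M_1(h)$, and $qV_h'(q)$ is bounded. If $h\le f_\star$, then $qV_h'(q)\le c_\star$. Finally,
\begin{equation}\label{scal}
V_{h_L}(q)=V_h(Lq)\ ,\qquad\mathcal Q(h_L)(q)=L^\gamma\mathcal Q(h)(Lq)\ .
\end{equation}

For $h_1\in\mathcal X$ and $h_2\in\mathcal Y$, define the one-sided distance
\[
d(h_1,h_2):=\sup_{q\ge0}\{V_{h_1}(q)-V_{h_2}(q)\}\ge0\ .
\]
It satisfies the triangle inequality and is unchanged when both arguments undergo the same dilation. For each $\delta>0$, we have $d(h_1,(h_2)_L)\le\max\{V_{h_1}(\delta),M_1(h_1)-V_{h_2}(L\delta)\}$. Therefore
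\begin{equation}\label{dil}
\lim_{L\to\infty}d(h_1,(h_2)_L)=0\qquad\text{if }M_1(h_1)\le M_1(h_2)\le\infty\ .
\end{equation}

\section{A comparison principle}\label{sec3}

\subsection{The key inequality}

\begin{lemma}\label{LemKey}
Let $h_1,h_2\in\mathcal Y$ and assume that at least one of them lies below $f_\star$. If $V_{h_1}-V_{h_2}$ attains its maximum over $[0,\infty)$ at some $q>0$, then
\[
\mathcal Q(h_1)(q)\le\mathcal Q(h_2)(q)\ .
\]
\end{lemma}

\begin{proof}
By \eqref{scal} and the dilation invariance of $f_\star$, we may take $q=1$. All functionals below are evaluated at $q=1$. Let $v$ be $V_{h_1}-V_{h_2}$ minus its maximum, so that $v\le0$ and $v(1)=v'(1)=0$. We show that the differences of the coagulation terms and of the fragmentation terms lie on either side of
\[
I:=c_\star\int_0^1|v(s)|k(s)\dd s\ ,\qquad k(s):=\int_0^\infty e^{-x}\,\bar\nu_x(s)\,\frac{\mathrm dx}x\ .
\]

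\emph{Step 1: coagulation.} The two formulas in \eqref{rep} and the symmetry of $K$ give, for $h,\tilde h\in\mathcal Y$,
\begin{align}
\mathcal K(h,\tilde h)&=\int(1-e^{-y})\int_0^\infty\big[V_h(1+s)-V_h(1)\big]\,\nu_y(\mathrm ds)\,\tilde h(\mathrm dy)\label{K1}\\
&=\int xe^{-x}\int_0^\infty\big[V_{\tilde h}(1+s)-V_{\tilde h}(s)\big]\,\bar\nu_x(s)\dd s\,h(\mathrm dx)\ .\label{K2}
\end{align}
Let $\{i,j\}=\{1,2\}$ with $h_i\le f_\star$. For either value of $i$,
\[
\mathcal K(h_1,h_1)-\mathcal K(h_2,h_2)=\mathcal K(h_1-h_2,h_j)+\mathcal K(h_i,h_1-h_2)\ .
\]
The first term on the right is non-positive by \eqref{K1}, since $v(1+s)\le v(1)$. For the second one, let $S>1$ and write
\begin{align*}
\int_0^S[v(1+s)-v(s)]\bar\nu_x(s)\dd s&=\int_0^1|v(s)|\bar\nu_x(s)\dd s+\int_1^Sv(s)[\bar\nu_x(s-1)-\bar\nu_x(s)]\dd s\\
&\quad+\int_S^{S+1}v(s)\bar\nu_x(s-1)\dd s\ .
\end{align*}
The last two integrals are non-positive. Letting $S\to\infty$ and using \eqref{K2} and $h_i\le f_\star$, we obtain
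\begin{equation}\label{st1}
\mathcal K(h_1,h_1)-\mathcal K(h_2,h_2)\le I\ .
\end{equation}

\emph{Step 2: identification of $k$.} By \eqref{rep} and the substitution $x=zy$,
\[
\int_0^\infty e^{-sy}k(s)\dd s=\int_0^\infty\frac{K(x,y)}{xy}e^{-x}\dd x=y^\gamma\int_0^\infty e^{-zy}zB_K(z)\dd z\ ,\qquad y>0\ .
\]
The Laplace transform of $J[B_K]$, considered on $(0,\infty)$, is the right-hand side divided by $y$. Hence $J[B_K](s)=\int_0^sk$. By \eqref{HR}, the function $J:=J[B]=c_\star J[B_K]+J[R]$ is non-negative and non-decreasing on $(0,1)$, and
\begin{equation}\label{dJ}
\mathrm dJ(s)\ge c_\star k(s)\dd s\ .
\end{equation}

\emph{Step 3: fragmentation.} We have $\mathcal D(h)=\int_0^1[P_h(z)-P_h(1)]zB(z)\dd z$, where
\[
P_h(z):=\int x^{1+\gamma}e^{-zx}h(\mathrm dx)=\frac1{\Gamma(1-\gamma)}\int_z^\infty V_h'(s)(s-z)^{-\gamma}\dd s\ .
\]
Let $z\in(0,1)$. Since $v(1)=0$ and $v(s)=O(\ln s)$ at infinity, an integration by parts gives
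\[
\int_1^\infty v'(s)\big[(s-z)^{-\gamma}-(s-1)^{-\gamma}\big]\dd s=\gamma\int_1^\infty v(s)\big[(s-z)^{-1-\gamma}-(s-1)^{-1-\gamma}\big]\dd s\ge0\ .
\]
Therefore
\[
\mathcal D(h_1)-\mathcal D(h_2)\ge\frac1{\Gamma(1-\gamma)}\int_0^1zB(z)\int_z^1v'(s)(s-z)^{-\gamma}\dd s\dd z=\int_0^1v'(s)J(s)\dd s\ .
\]
The double integral converges absolutely. Indeed, $|v'(s)|\le C(1-s)/s$ on $(0,1)$, so that the inner integral of the absolute value is at most $C(1-z)z^{-\gamma}$, and \eqref{HB} applies. We now write $J(s)=J(0+)+\int_{(0,s]}\mathrm dJ$ and use Fubini's theorem, $v(1)=0$, and \eqref{dJ}:
\[
\int_0^1v'J\dd s=J(0+)|v(0)|+\int_{(0,1)}|v|\dd J\ge I\ .
\]
Thus $\mathcal D(h_1)-\mathcal D(h_2)\ge I$, which together with \eqref{st1} proves the lemma.
\end{proof}

\subsection{Contraction}

\begin{proposition}\label{PropC}
Let $f_1$ and $f_2$ be mass-conserving solutions on $[0,T]$, one of which lies below $f_\star$ at all times. Then
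\[
d(f_1(t),f_2(t))\le d(f_1(0),f_2(0))\ ,\qquad t\in[0,T]\ .
\]
\end{proposition}

\begin{proof}
Each function $V_{f_i(t)}(q)$ is separately continuous on $[0,T]\times[0,\infty]$ and monotone in $q$, hence jointly continuous. For $\eta>0$, the function $V_{f_1(t)}(q)-V_{f_2(t)}(q)-\eta t$ thus attains its maximum at some point $(t,q)$. Assume that $t>0$. Then $q\in(0,\infty)$, because the function is strictly decreasing in time at $q=0$ and at $q=\infty$. By \eqref{eqV} and Lemma~\ref{LemKey},
\[
\eta\le\mathcal Q(f_1(t))(q)-\mathcal Q(f_2(t))(q)\le0\ ,
\]
a contradiction. So the maximum is attained at $t=0$, and we let $\eta\to0$.
\end{proof}

\subsection{Barriers}

We call $\psi\in\mathcal Y$ a \emph{barrier} if $\psi\le f_\star$, $M_1(\psi)=\infty$, and there is $\omega>0$ such that
\begin{equation}\label{bar}
\mathcal Q(\psi)(q)\le-\omega(1+q)^{-\gamma}\,qV_\psi'(q)\ ,\qquad q>0\ .
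\end{equation}

\begin{lemma}\label{LemB}
Let $\psi$ be a barrier and $\varrho>0$. Define $q_\varrho$ by $V_\psi(q_\varrho)=\varrho$ and put $\Lambda:=\omega^{-1/\gamma}(1+q_\varrho)$. Then every mass-conserving solution $f$ on $[0,T]$ with mass at most $\varrho$ satisfies
\[
V_{f(t)}(q)\le V_\psi(\Lambda\ell(t)q)\ ,\qquad t\in(0,T]\ ,\ q\ge0\ .
\]
\end{lemma}

\begin{proof}
Let $\tau,\eta>0$ and $L(t):=\Lambda\ell(t+\tau)$, so that $\dot L/L=-\omega(1+q_\varrho)^{-\gamma}L^\gamma$. The function $V_{f(t)}(q)-V_\psi(L(t)q)-\eta t$ tends to $-\infty$ as $q\to\infty$, uniformly in $t$. It therefore attains a non-negative maximum at some point $(t,q)$.

Assume that $t>0$. Then $V_\psi(Lq)<V_{f(t)}(q)\le\varrho$, so that $q>0$ and $\xi:=Lq<q_\varrho$. By \eqref{bar} and \eqref{scal},
\[
\partial_t\big[V_\psi(Lq)\big]=-\omega(1+q_\varrho)^{-\gamma}L^\gamma\xi V_\psi'(\xi)\ge L^\gamma\mathcal Q(\psi)(\xi)=\mathcal Q(\psi_L)(q)\ .
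\]
Lemma~\ref{LemKey} now gives $\eta\le\mathcal Q(f(t))(q)-\mathcal Q(\psi_L)(q)\le0$, a contradiction.

Letting $\eta\to0$, we find $d(f(t),\psi_{L(t)})\le d(f(0),\psi_{\Lambda\ell(\tau)})$. The right-hand side tends to zero as $\tau\to0$ by \eqref{dil}, while $L(t)\le\Lambda\ell(t)$.
\end{proof}

\begin{lemma}\label{LemB2}
\begin{itemize}
\item[(a)] For $\varepsilon>0$ small enough, $\psi(x)=\varepsilon x^{-2}e^{-x}$ is a barrier.
\item[(b)] For each $c\in(0,c_\star)$, there is $\delta>0$ such that $\psi(x)=cx^{-2}\min\{1,x^{-\delta}\}$ is a barrier.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Here $V_\psi(q)=\varepsilon\ln(1+q)$. By convexity,
\begin{align*}
\mathcal D(\psi)(q)&=\varepsilon\Gamma(\gamma)\int_0^1\big[(1+zq)^{-\gamma}-(1+q)^{-\gamma}\big]zB(z)\dd z\\
&\ge\frac{\varepsilon\Gamma(1+\gamma)\,q}{(1+q)^{1+\gamma}}\int_0^1z(1-z)B(z)\dd z\ .
\end{align*}
On the other hand, $\mathcal K(\psi,\psi)(q)\le C\varepsilon^2q^{-\gamma}$ by \eqref{star}, and $\mathcal K(\psi,\psi)(q)\le C\varepsilon^2q$ by \eqref{Kb} and $1-e^{-qy}\le qy$. Hence $\mathcal K(\psi,\psi)(q)\le C\varepsilon^2q(1+q)^{-1-\gamma}$, and \eqref{bar} holds for small $\varepsilon$.

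(b) Let $\delta\le\gamma/4$, $m(x):=x^2\psi(x)$, and $\mu:=m(1/q)\le c$. Since $m$ is non-increasing and $x^\delta m(x)$ is non-decreasing,
\[
\mu\min\{1,x^{-\delta}\}\le m(x/q)\le\mu\max\{1,x^{-\delta}\}\ ,\qquad x>0\ .
\]
Rescaling the integration variables by $q$, we obtain $qV_\psi'(q)\le3\mu$ and
\begin{align*}
q^\gamma\mathcal K(\psi,\psi)(q)&\le c\mu\iint K(x,y)e^{-x}(1-e^{-y})\max\{1,x^{-\delta}\}\max\{1,y^{-\delta}\}\frac{\mathrm dx\dd y}{xy^2}\ ,\\
q^\gamma\mathcal D(\psi)(q)&\ge\mu\int_0^\infty x^{\gamma-1}\min\{1,x^{-\delta}\}\int_0^1(e^{-zx}-e^{-x})zB(z)\dd z\dd x\ .
\end{align*}
The first integral is finite. Indeed, for $\delta_1,\delta_2\in\{0,\delta\}$ and $\gamma'=\gamma-\delta_1-\delta_2$, the integral with the weight $x^{-\delta_1}y^{-\delta_2}$ equals $\Gamma(\gamma')\int_0^\infty[1-(1+z)^{-\gamma'}]z^{-\delta_2}B_K(z)\dd z<\infty$. As $\delta\to0$, the two integrals above thus converge to $\Gamma(\gamma)\mathfrak k$ and $\Gamma(\gamma)\mathfrak b$, respectively. Since $c\,\mathfrak k<\mathfrak b$, there are $\delta,\omega>0$ such that $\mathcal Q(\psi)(q)\le-3\omega\mu q^{-\gamma}$ for all $q>0$. This implies \eqref{bar}.
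\end{proof}

Combining Lemma~\ref{LemB} with Lemma~\ref{LemB2}~(a), we get for each $\varrho>0$ a constant $A_\varrho$ such that every mass-conserving solution starting at time zero with mass at most $\varrho$ satisfies
\begin{equation}\label{univ}
V_{f(t)}(q)\le A_\varrho\ell(t)q\ ,\qquad M_2(f(t))\le A_\varrho\ell(t)\ ,\qquad t>0\ .
\end{equation}

\section{Mass-conserving solutions}\label{sec4}

\subsection{An invariant region}

For $n\ge2$, set $B_n:=c_\star B_K+R\,\mathbf 1_{(0,1-1/n)}$ on $(0,1)$, and let $\mathcal F_n$ be the corresponding fragmentation operator. Then $c_\star B_K\le B_n\le B$ and $\int_0^1zB_n(z)\dd z<\infty$.

\begin{lemma}\label{LemI}
Let $h$ be a function with compact support in $(0,\infty)$ such that $0\le h\le f_\star$. If $h(x)=f_\star(x)$ at some point $x$, then $\mathcal Ch(x)+\mathcal F_nh(x)\le0$.
\end{lemma}

\begin{proof}
By dilation we may take $x=1$. Write $h=\xi f_\star$ with $0\le\xi\le1$. We split the loss term of $\mathcal Ch(1)$ at $y=1$ and substitute $y=1/z$ for $y>1$. This gives $\mathcal Ch(1)+\mathcal F_nh(1)=c_\star^2I_1+c_\star I_2$, where
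\begin{align*}
I_1&:=\int_0^{1/2}\big[p(y)\xi(y)\xi(1-y)-B_K(y)\xi(y)-B_K(1-y)\xi(1-y)\big]\dd y\ ,\\
I_2&:=\int_0^1z^{1-\gamma}\big[B_n(z)-c_\star B_K(z)\big]\xi(1/z)\dd z-\int_0^1zB_n(z)\dd z\ .
\end{align*}
Both $\xi(y)$ and $\xi(1-y)$ are at least $\xi(y)\xi(1-y)$, so that Lemma~\ref{Lemp} yields
\[
I_1\le\int_0^1z^{1-\gamma}B_K(z)\dd z-\mathfrak k\ .
\]
Since $c_\star B_K\le B_n\le B$, we also have $I_2\le\mathfrak b-c_\star\int_0^1z^{1-\gamma}B_K(z)\dd z$. Therefore $c_\star I_1+I_2\le\mathfrak b-c_\star\mathfrak k=0$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{PropE}
Let $f^{in}\in\mathcal X$ have mass $\varrho>0$. There is a mass-conserving solution $f$ to \eqref{CF} on $[0,\infty)$. If $f^{in}\le f_\star$ and $M_2(f^{in})<\infty$, then it can be chosen so that $f(t)\le f_\star$ for all $t\ge0$.
\end{proposition}

\begin{proof}
We assume $M_2(f^{in})<\infty$ in the first three steps.

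\emph{Step 1: truncation.} Let $E_n:=[1/n,n]$ and consider
\begin{equation}\label{tr}
\partial_tf_n=\mathbf 1_{E_n}(\mathcal Cf_n+\mathcal F_nf_n)\ ,\qquad f_n(0)=\mathbf 1_{E_n}f^{in}\ .
\end{equation}
The right-hand side is a bounded quadratic polynomial, both on the space of finite measures on $E_n$ and on $L^\infty(E_n)$. The gain terms preserve positivity and the loss terms are multiplications by bounded functions, so that there is a unique local solution and it is non-negative. Let $\sigma_n(t)\ge0$ be the restriction of the gain terms to the complement of $E_n$, and let $\mathcal R^n_\vartheta$ be $\mathcal R_\vartheta$ with $B_n$ in place of $B$. For $\vartheta\in\Theta$, and also for $\vartheta(x)=x$ and $\vartheta(x)=x^2$,
\begin{equation}\label{wn}
\frac{\mathrm d}{\mathrm dt}\int\vartheta f_n+\int\vartheta\,\sigma_n=\mathcal R_\vartheta^n(f_n)\ .
\end{equation}
In particular, $M_1(f_n)\le\varrho$ and the measure solution is global.

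Suppose that $f^{in}\le f_\star$, and solve \eqref{tr} in $L^\infty(E_n)$. Put $\eta(t):=\|(f_n(t)-f_\star)_+\|_\infty$. At a point where $f_n(t,x)>f_\star(x)$, Lemma~\ref{LemI} applies to $h=\min\{f_n(t),f_\star\}$. By the local Lipschitz continuity of the right-hand side of \eqref{tr}, we get $\partial_tf_n(t,x)\le C\eta(t)$ there, locally in time. Hence $\eta(t)\le C\int_0^t\eta$, and $\eta\equiv0$. So the $L^\infty$-solution is global and stays below $f_\star$.

\emph{Step 2: local existence.} By \eqref{Kb} and H\"older's inequality, the right-hand side of \eqref{wn} for $\vartheta(x)=x^2$ is at most
\[
CM_2(f_n)M_{1+\gamma}(f_n)\le C\varrho^{1-\gamma}M_2(f_n)^{1+\gamma}\ .
\]
There is thus $T>0$, depending only on $\varrho$ and on an upper bound $A$ for $M_2(f^{in})$, such that
\[
M_2(f_n(t))+\int_0^t\!\!\int x^2\sigma_n\le2A\ ,\qquad t\in[0,T]\ .
\]
Taking $\vartheta(x)=xe^{-qx}$ and using \eqref{KD}, we also obtain
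\begin{equation}\label{small}
G_{f_n(t)}(q)+\int_0^t\!\!\int xe^{-qx}\sigma_n\le G_{f^{in}}(q)+\frac{\mathfrak b\varrho}\gamma\,t\,q^{-\gamma}\ .
\end{equation}
By \eqref{tight}, these two bounds show that the measures $xf_n(t)$, $t\le T$, are tight on $(0,\infty)$. With $q=n$, they also show that the discarded mass $\int_0^T\!\int x\,\sigma_n$ tends to zero.

For $\vartheta\in\Theta$, \eqref{bd} implies that $\mathcal R_\vartheta^n(f_n)$ is bounded and that $\mathcal R^n_\vartheta(f_n)-\mathcal R_\vartheta(f_n)\to0$ uniformly in time. By \eqref{wn}, $\int\vartheta f_n(t)$ is then Lipschitz continuous in $t$, uniformly in $n$, up to an error tending to zero. The Arzel\`a--Ascoli theorem and a diagonal argument provide a subsequence such that $f_n(t)\rightharpoonup f(t)$ for all $t\in[0,T]$. The limit has mass $\varrho$ and satisfies \eqref{weak}. It is $\rightharpoonup$-continuous, because $\int\vartheta f(t)$ is continuous for $\vartheta\in C^1_c(0,\infty)$ and the mass is constant. The bound by $f_\star$, when it holds, passes to the limit.

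\emph{Step 3: continuation.} By \eqref{univ}, any extension of $f$ satisfies $M_2(f(t))\le A_\varrho\ell(T)$ for $t\ge T$. Step~2 can therefore be iterated with a fixed time step, and we obtain a global solution.

\emph{Step 4: general data.} Let now $f_n$ be a global solution with initial condition $\mathbf 1_{(0,n)}f^{in}$. By \eqref{eqV} and \eqref{KD}, it satisfies \eqref{small} with $\sigma_n=0$, and it also satisfies \eqref{univ}. Hence $(xf_n(t))_n$ is tight for every $t\ge0$, and we pass to the limit as in Step~2.
\end{proof}

This proves Theorem~\ref{Thm1}~(b).

\section{Self-similar solutions}\label{sec4b}\label{sec5}

\subsection{Existence of a profile}

Let $\varrho>0$ and $f^{in}:=f_\star\mathbf 1_{[1,e^{\varrho/c_\star}]}$, which has mass $\varrho$. Let $f\le f_\star$ be the solution provided by Proposition~\ref{PropE}. For $L\ge1$, the function $f^L(t):=f(L^\gamma t)_L$ is a mass-conserving solution lying below $f_\star$. Its transform at time zero, $V_{f^{in}}(Lq)$, is non-decreasing in $L$. By Proposition~\ref{PropC}, so is $V_{f^L(t)}(q)$ for all $t$ and $q$. Together with \eqref{univ}, this gives
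\[
V_{f(t)}(q)\le V_{f^L(t)}(q)\le A_\varrho\ell(t)q\ ,\qquad t>0\ .
\]
By \eqref{tight}, the family $(xf^L(t))_{L\ge1}$ is tight, and its Laplace transforms converge monotonically. Hence $f^L(t)\rightharpoonup f^\infty(t)$ as $L\to\infty$, for each $t>0$. The limit has mass $\varrho$, lies below $f_\star$, has a finite second moment, and satisfies \eqref{weak} on $(0,\infty)$.

Since the whole family converges, $f^\infty(L^\gamma t)_L=f^\infty(t)$ for all $L,t>0$. The choice $L=\ell(t)$ gives $f^\infty(t)=\varphi_{\ell(t)}$ with $\varphi:=f^\infty(1/\gamma)$. Thus $\varphi$ is a profile with the properties listed in Theorem~\ref{Thm1}~(a). By \eqref{eqV} and \eqref{scal}, it solves
\begin{equation}\label{prof}
qV_\varphi'(q)+\mathcal K(\varphi,\varphi)(q)=\mathcal D(\varphi)(q)\ ,\qquad q>0\ .
\end{equation}

\subsection{Convergence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{Thm1}~(a) and (c)]
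Let $f$ be any mass-conserving solution on $[0,\infty)$ with mass $\varrho$. For $\tau>0$, we may compare it with the solution $\varphi_{\ell(t+\tau)}\le f_\star$, in either order. First, Proposition~\ref{PropC} gives
\[
d(f(t),\varphi_{\ell(t)})\le d(f(t),\varphi_{\ell(t+\tau)})\le d(f^{in},\varphi_{\ell(\tau)})\ .
\]
The right-hand side vanishes as $\tau\to0$ by \eqref{dil}, so that $V_{g(t)}\le V_\varphi$. Next, using $qV_\varphi'(q)\le c_\star$ and Proposition~\ref{PropC} again,
\begin{align}
d(\varphi,g(t))&\le d(\varphi_{\ell(t)},\varphi_{\ell(t+\tau)})+d(\varphi_{\ell(t+\tau)},f(t))\nonumber\\
&\le\frac{c_\star}\gamma\ln\Big(1+\frac\tau t\Big)+d(\varphi_{\ell(\tau)},f^{in})\ .\label{rate}
\end{align}
The last term equals $d(\varphi,(f^{in})_{1/\ell(\tau)})$, which vanishes as $\tau\to\infty$ by \eqref{dil}. Letting $t\to\infty$ and then $\tau\to\infty$, we obtain $\|V_{g(t)}-V_\varphi\|_\infty\to0$. The continuity theorem for Laplace transforms then gives $g(t)\rightharpoonup\varphi$.

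If $\tilde\varphi$ is any profile with mass $\varrho$, we apply this result to $f(t)=\tilde\varphi_{\ell(t+1)}$. Then $g(t)\rightharpoonup\tilde\varphi$ as well, whence $\tilde\varphi=\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}~(d)]
By \eqref{rate}, it suffices to show that $d(\varphi_L,f^{in})=0$ for small $L$.

We first bound $G_\varphi$ from below. Since $zB(z)\ge c_\star K(1,1)$,
\[
q\,\mathcal D(\varphi)(q)\ge c_\star K(1,1)\int_0^\infty x^\gamma\big[1-(1+qx)e^{-qx}\big]\varphi(x)\dd x\ ,
\]
and the right-hand side is positive and increasing in $q$. On the other hand, $qV_\varphi'(q)\le G_\varphi(q/2)$, so that \eqref{KD} and \eqref{prof} give $\mathcal D(\varphi)(q)\le(1+C\varrho q^{-\gamma})G_\varphi(q/2)$. There is thus $c>0$ such that $G_\varphi(q)\ge c/q$ for $q\ge1$.

Choose $q_1>0$ such that $G_{f^{in}}(q_1)\le G_\varphi(1)$, and let $L$ be small. We distinguish three ranges.
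\begin{itemize}
\item For $q\ge1/L$, we have $G_\varphi(Lq)\ge c/(Lq)\ge M_0(f^{in})/q\ge G_{f^{in}}(q)$.
\item For $q_1\le q\le1/L$, we have $G_\varphi(Lq)\ge G_\varphi(1)\ge G_{f^{in}}(q)$.
\item For $q\le q_1$, concavity gives $V_\varphi(Lq)\le LM_2(\varphi)q\le qV_{f^{in}}(q_1)/q_1\le V_{f^{in}}(q)$.
\end{itemize}
As the two masses are equal, $V_\varphi(Lq)\le V_{f^{in}}(q)$ for all $q$.
\end{proof}

\subsection{Large masses}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Write $\varphi=\varphi^\varrho$ and fix $c\in(0,c_\star)$. The constants below may depend on $c$ but not on $\varrho$.

By \eqref{prof}, \eqref{star}, and $\varphi\le f_\star$, we have $qV_\varphi'(q)\le\mathcal D(f_\star)(q)=Cq^{-\gamma}$. Hence $G_\varphi(1)=\int_1^\infty V_\varphi'\dd q\le C$, and \eqref{tight} gives
\[
\int_0^1x\varphi(x)\dd x\le C\ .
\]

Let $\psi$ be the barrier of Lemma~\ref{LemB2}~(b). For $q\ge1$,
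\[
V_\psi(q)\ge c\int_{1/q}^1(1-e^{-qx})\frac{\mathrm dx}x\ge c(\ln q-1)\ .
\]
Thus $q_\varrho\le e^{1+\varrho/c}$, and the constant of Lemma~\ref{LemB} satisfies $\Lambda\le Ce^{\varrho/c}$. We apply that lemma to $\varphi_{\ell(t+\tau)}$ at $t=1/\gamma$ and let $\tau\to0$, which yields $V_\varphi(q)\le V_\psi(\Lambda q)$. By \eqref{tight},
\[
\int_\Lambda^\infty x\varphi(x)\dd x\le2V_\psi(1)\le C\ .
\]

Since $x\varphi(x)\le c_\star/x$, the mass of $\varphi$ outside $E:=[1,e^{\varrho/c_\star}]$ is therefore at most $C+\varrho(c_\star/c-1)$. Now $\varphi$ and $f_\star\mathbf 1_E$ have the same mass, and $\varphi\le f_\star$ on $E$. Consequently,
\[
\int_0^\infty x|\varphi-f_\star\mathbf 1_E|\dd x=2\int_{(0,\infty)\setminus E}x\varphi\dd x\le C+2\varrho\Big(\frac{c_\star}c-1\Big)\ .
\]
We divide by $\varrho$, let $\varrho\to\infty$, and then let $c\to c_\star$.
\end{proof}

\end{document}
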